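\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

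\title{A short proof of the branching diffusion representation\\
for nonlinear Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We give a short proof of the representation of semilinear hyperbolic and
high-order PDEs by branching diffusions, due to Henry-Labord\`ere and Touzi. The
branching estimator is read as the one-particle estimator of the linear equation,
applied to a random source. Integrability, regularity and the representation then
follow from one linear estimate and one induction. The same argument covers all
moments of order $p\ge1$, with or without a gradient in the nonlinearity, and does
not need the branching process to be non-explosive. We also correct the power series
in the original moment condition for $p>1$, and show by an example that a correction
is necessary.
\end{abstract}

\section{Introduction}

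Duhamel's formula writes the solution of a linear Cauchy problem as an integral of
the data against Green functions. When these are finite measures, the integral is an
expectation over the lifetime and the displacement of one particle, and can be
computed by Monte Carlo simulation. A power of the unknown is in turn the expectation
of a product of independent copies, so that analytic nonlinearities lead to branching
particles. Two lines of work have developed this observation.

\smallskip\noindent
- For parabolic equations, McKean's representation \cite{McKean} of the KPP equation
was extended by Henry-Labord\`ere, Tan \& Touzi \cite{HTT}, who control the
integrability of the estimator by a scalar ODE. Henry-Labord\`ere, Oudjane, Tan,
Touzi \& Warin \cite{HOTTW} allow for the gradient in the nonlinearity by means of
marked particles. They obtain the continuity of the expectation and of its gradient
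from the uniform integrability of two families of tree functionals.

\smallskip\noindent
- The stochastic cascades of Le Jan \& Sznitman \cite{LJS} need no underlying
diffusion. Bhattacharya et al.\ \cite{Bhat} relate the truncated cascades to Picard
iterates, and Bl\"omker, Romito \& Tribe \cite{BRT} obtain integrability from a scalar
comparison equation. After the linear results of Dalang, Mueller \& Tribe \cite{DMT},
Bakhtin \& Mueller \cite{BM} treated the one-dimensional semilinear wave equation,
under a condition which bounds every factor of the estimator by one.

\smallskip\noindent
Henry-Labord\`ere \& Touzi \cite{HLT} established the representation for Cauchy
problems with constant coefficients, of any order and in any dimension, with analytic
nonlinearity in $(u,Du)$. Their result consists of Theorems 3.2, 3.5 and 4.4 of that
paper.\footnote{All numbers and comments refer to the arXiv version of January 2018.
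We have not compared it with the journal version.} The proof dominates the estimator
by a second tree functional, expands the solution of an ODE along the successive
generations, and then conditions on the first branching. It leaves implicit the
continuity of the expectation and the uniqueness for the nonlinear problem. Chan \&
Privault \cite{CP} recently revisited the wave equation in dimension $d\le3$ with
polynomial nonlinearity in $u$, and obtained classical solutions by domination
arguments on the branching process.

\smallskip\noindent
The purpose of this paper is to give a simpler proof of the general result. We split
the estimator $\xi$ as
\[
 \xi=\Rc[\Phi],\qquad \Phi=\Mc[\xi],
\]
where $\Rc$ is the one-particle estimator of the \emph{linear} problem and $\Mc$ is a
random monomial in independent copies of its argument. We take as unknown the scalar
random source $\Phi$, and we measure it in the supremum norm in $x$, inside the
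expectation. A bound on $\E\|\Phi(t)\|^p$ comes from an induction of two lines. Once
it is known, the linear theory says that $\E\xi$ is continuous, identifies its
gradient, and gives the equation that it solves.

\smallskip\noindent
Several steps of the earlier proofs thus disappear. There is no dominating tree
functional and no expansion along generations. There is no uniform integrability
argument, no non-explosion theorem, and no separate treatment of the gradient or of
the higher moments. The nonlinear part of the paper is the proof of
Theorem~\ref{thm:main}, which takes less than a page, uniqueness included.

\smallskip\noindent
The simplification lies in this arrangement, and the ingredients are known. The
estimator and the ODE are those of \cite{HTT,HOTTW,HLT}. Iterating a random recursion
from zero, which assigns the value zero to infinite trees, is the stochastic Picard
iteration of the cascade literature, see \cite{LJS,Bhat,DPTW}. Random fields are also
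inserted in Duhamel's formula in the multilevel Picard method \cite{MLP}.

\smallskip\noindent
Section~\ref{sec:lin} contains the linear theory, with proofs, and
Section~\ref{sec:nonlin} the representation theorem. In Section~\ref{sec:orig} we
recover the three statements of \cite{HLT}, and list three misprints which have to be
corrected for them to hold. No result of \cite{HLT} is used.

\section{Linear Cauchy problems with a random source}\label{sec:lin}

\subsection{The linear Cauchy problem}

Fix $T\in(0,\infty)$ and $p\in[1,\infty)$. We write $|\cdot|$ for the Euclidean norm,
$\|\cdot\|$ for the supremum norm in $x\in\R^d$, and $D^0u:=u$, $D^1u:=Du$ for a
function and its space gradient. The index $\theta$ ranges over a set $\Theta$, which
is $\{0,1\}$ if the nonlinearity of Section~\ref{sec:nonlin} involves the gradient,
and $\{0\}$ otherwise. The time $t$ ranges over $[0,T]$, except that $t=0$ is always
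excluded when $\theta=1$.

Let $\Lc:=\sum_\beta b_\beta\partial_x^\beta$ be a differential operator with constant
real coefficients and symbol $b(\zeta):=\sum_\beta b_\beta(i\zeta)^\beta$. Let
$a_1,\dots,a_N\in\R$ with $a_N=1$, let $p_1,\dots,p_N>0$ sum to one, and let
$f_1,\dots,f_N\in C_b(\R^d)$. The linear problem is
\begin{equation}\label{eq:lin}
 \sum_{n=1}^N a_n\partial_t^nu=\Lc u+F,
 \qquad
 \partial_t^{n-1}u(0,\cdot)=p_nf_n,\quad n=1,\dots,N.
\end{equation}
Here $F$ is a \emph{source}, by which we mean a Borel function on $(0,T)\times\R^d$,
bounded and continuous in $x$ for each $t$, with $\int_0^T\|F(t)\|^pdt<\infty$. A
\emph{solution} is a function $u\in C_b([0,T]\times\R^d)$ which satisfies
\eqref{eq:lin} in the sense of tempered distributions in $x$. That is, for every
$\varphi$ in the Schwartz space $\Sc$, the function $y(t):=\langle u(t),\varphi\rangle$
has an absolutely continuous derivative of order $N-1$, and
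\begin{equation}\label{eq:weak}
 \sum_{n=1}^N a_ny^{(n)}=\langle\Lc u+F,\varphi\rangle\ \text{ a.e.},
 \qquad y^{(n-1)}(0)=p_n\langle f_n,\varphi\rangle,\quad n=1,\dots,N.
\end{equation}

\subsection{Duhamel's formula}

Let $B(\zeta)$ be the $N\times N$ companion matrix with rows
$e_2^{\rm T},\dots,e_N^{\rm T}$ and $(b(\zeta),-a_1,\dots,-a_{N-1})$, where $(e_n)$ is
the canonical basis of $\R^N$. With the convention
$\hat\phi(\zeta)=\int e^{-i\zeta\cdot x}\phi(x)dx$, the Green functions are defined by
\[
 \hat g_n(t,\zeta):=e_1^{\rm T}e^{tB(\zeta)}e_n,
 \qquad g^\theta_n:=D^\theta g_n,\qquad n=1,\dots,N.
\]

\begin{Assumption}\label{ass:g}
For all $n$, $\theta$ and $t$:

\noindent{\rm(i)} $\hat g_n(t,\cdot)$ is tempered, and $g_n^\theta(t)$ is a finite
signed measure ($\R^d$-valued if $\theta=1$), written as
$g_n^\theta(t,dz)=\gamma_n^\theta(t,z)\mu_n^\theta(t,dz)$ with a Borel function
$\gamma_n^\theta$ and a probability kernel $\mu_n^\theta$;

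\noindent{\rm(ii)} for every $\phi\in C_b(\R^d)$, the function $(g_n(t)*\phi)(x)$ is
continuous in $(t,x)$.
\end{Assumption}

\noindent
We fix a probability density $\rho>0$ on $(0,\infty)$ and set
$\bar\rho(t):=\int_t^\infty\rho(s)ds$. The size of the data is measured by two
constants.

\begin{Assumption}\label{ass:const}
There are finite constants $r$ and $\alpha$ such that, for all $n$, $\theta$ and $t$,
\begin{align}
 \int\|f_n(\cdot-z)-\theta f_n\|^p\,|\gamma_n^\theta(t,z)|^p\,\mu_n^\theta(t,dz)
 &\le r\,\bar\rho(t)^{p-1},\label{eq:r}\\
 \int|\gamma_N^\theta(t,z)|^p\,\mu_N^\theta(t,dz)
 &\le\alpha\,\rho(t)^{p-1}\qquad(t>0).\label{eq:alpha}
\end{align}
\end{Assumption}

\noindent
Both assumptions are in force throughout Sections~\ref{sec:lin} and~\ref{sec:nonlin}.
By \eqref{eq:alpha}, the total variation of $g_N^\theta(s)$ is at most
$\alpha^{1/p}\rho(s)^{1-1/p}$. As $\int\rho=1$, H\"older's inequality gives, for every
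source $F$,
\begin{equation}\label{eq:holder}
 \Big(\int_0^t|g_N^\theta|(s,\R^d)\,\|F(t-s)\|\,ds\Big)^p
 \le\alpha\int_0^t\|F(s)\|^pds.
\end{equation}
The next lemma is classical. We include its proof for completeness.

\begin{Lemma}\label{lem:duhamel}
For every source $F$, problem \eqref{eq:lin} has exactly one solution $u$. For all
$\theta$ and $t$, the function $D^\theta u(t)$ exists, is continuous in $x$, and
\begin{equation}\label{eq:duhamel}
 D^\theta u(t)=\sum_{n=1}^Np_n\,g_n^\theta(t)*f_n+\int_0^tg_N^\theta(s)*F(t-s)\,ds.
\end{equation}
\end{Lemma}

\begin{proof}
{\bf 1.} By Assumption~\ref{ass:g}\,(ii) and the uniform boundedness principle, the
total variation of $g_n(t)$ is bounded on $[0,T]$. So for $\theta=0$ the right side of
\eqref{eq:duhamel} is bounded. It is continuous in $(t,x)$ by dominated convergence,
once the integral is written as $\int_0^tg_N(t-s)*F(s)ds$.

\noindent{\bf 2.} The solution of the scalar ODE \eqref{eq:weak} depends continuously
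on its initial values and on its right side in $\LL^1(0,T)$. For $u\in C_b$, it is
therefore enough to test \eqref{eq:weak} on the dense subspace
$\{\hat\psi:\psi\in C_c^\infty\}$ of $\Sc$. Hence $u$ is a solution if and only if
$\hat u$ is the first component of a solution $V$, with values in the space of
distributions $\Dc'(\R^d)^N$, of
\[
 \partial_tV=BV+\hat Fe_N,\qquad V(0)=\textstyle\sum_np_n\hat f_ne_n.
\]
The smooth matrices $e^{\pm tB}$ act on $\Dc'(\R^d)^N$ whatever their growth in
$\zeta$. By variation of constants, this system has the single solution
$V(t)=e^{tB}V(0)+\int_0^te^{sB}e_N\hat F(t-s)ds$. Fubini's theorem gives
$\widehat{g_n(t)*\phi}=\hat g_n(t)\hat\phi$ in $\Dc'(\R^d)$ for bounded $\phi$. So the
first component of $V$ is the Fourier transform of the function of Step~1.

\noindent{\bf 3.} For $\theta=1$, the right side of \eqref{eq:duhamel} is continuous
in $x$ by \eqref{eq:holder} and dominated convergence. By Fubini's theorem it is the
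distributional gradient of $u(t)$, hence its classical gradient.
\end{proof}

\subsection{Representation by one particle}

Let $\tau$, $I$, $U$ be independent, where $\tau>0$ has density $\rho$,
$\PP[I=n]=p_n$, and $U$ is uniform on $[0,1]$. As for any probability kernel on $\R^d$
\cite[Lemma 3.22]{Kall}, there are Borel maps $z_n^\theta$ such that $z_n^\theta(s,U)$
has law $\mu_n^\theta(s,\cdot)$. Given $\theta$ and $t$, the displacement and the
weight of the particle are
\begin{equation}\label{eq:Z}
 Z:=z_{\bar I}^\theta(\tau\wedge t,U),\qquad
 \Gamma:=\gamma_{\bar I}^\theta(\tau\wedge t,Z),\qquad\text{where}\quad
 \bar I:=I\one_{\{\tau\ge t\}}+N\one_{\{\tau<t\}}.
\end{equation}
For a real random field $\Phi$ on $(0,T)\times\R^d$, we set
\[
 \Rc^\theta[\Phi](t,x):=
 \one_{\{\tau\ge t\}}\frac{\Gamma}{\bar\rho(t)}\big[f_I(x-Z)-\theta f_I(x)\big]
 +\one_{\{\tau<t\}}\frac{\Gamma}{\rho(\tau)}\,\Phi(t-\tau,x-Z).
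\]

\begin{Proposition}\label{prop:lin}
Let $\Phi$ be jointly measurable, continuous in $x$, and independent of $(\tau,I,U)$.
Suppose that $t\mapsto\E\|\Phi(t)\|^p$ is finite and integrable on $(0,T)$. Then
\begin{equation}\label{eq:key}
 \E\big\|\Rc^\theta[\Phi](t)\big\|^p\le r+\alpha\int_0^t\E\|\Phi(s)\|^pds.
\end{equation}
Moreover $F:=\E\Phi$ is a source, and the solution of \eqref{eq:lin} satisfies
$D^\theta u=\E\,\Rc^\theta[\Phi]$.
\end{Proposition}

\begin{proof}
Condition on $(\tau,I)$. By \eqref{eq:r}, \eqref{eq:alpha} and independence, the left
side of \eqref{eq:key} is at most
\[
 \bar\rho(t)\,\frac{r\bar\rho(t)^{p-1}}{\bar\rho(t)^p}
 +\int_0^t\rho(s)\,\frac{\alpha\rho(s)^{p-1}}{\rho(s)^p}\,\E\|\Phi(t-s)\|^pds,
\]
which is the right side. The function $F$ is continuous in $x$ by dominated
convergence, and $\|F(t)\|^p\le\E\|\Phi(t)\|^p$, so it is a source. In
$\E\,\Rc^\theta[\Phi]$ the factors $\bar\rho$ and $\rho$ cancel against the law of
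$\tau$, and Fubini's theorem yields the right side of \eqref{eq:duhamel}. The term
$\theta f_I(x)$ contributes nothing, because the total mass of $g^1_n(t)$ is the value
at $\zeta=0$ of its Fourier transform $i\zeta\hat g_n(t,\zeta)$.
\end{proof}

\section{Semilinear Cauchy problems}\label{sec:nonlin}

We now turn to the problem
\begin{equation}\label{eq:nonlin}
 \sum_{n=1}^Na_n\partial_t^nu=\Lc u+\Fb[u],\qquad
 \partial_t^{n-1}u(0,\cdot)=p_nf_n,\quad n=1,\dots,N,
\end{equation}
with the nonlinearity
\[
 \Fb[u]:=\sum_{j\ge0}q_j\,c_{j,0}\,u^{\ell_{j,0}}\prod_{h=1}^m(c_{j,h}\cdot Du)^{\ell_{j,h}}.
\]
Here $m\ge0$, $(q_j)$ is a probability distribution, and $\ell_j\in\N^{1+m}$. The
coefficients are continuous on $[0,T]\times\R^d$, each $c_{j,0}$ is real and bounded,
and $c_{j,h}$ is $\R^d$-valued with $|c_{j,h}|\le1$ for $h\ge1$. We take
$\Theta=\{0\}$ if $m=0$ and $\Theta=\{0,1\}$ if $m\ge1$.

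A \emph{solution} of \eqref{eq:nonlin} is a function $u\in C_b([0,T]\times\R^d)$, of
class $C^1$ in $x$ for $t>0$ if $m\ge1$, such that the series $\Fb[u]$ converges
pointwise to a source $F$ and $u$ solves \eqref{eq:lin}. This includes the solutions
considered in \cite{HLT}, where sources are bounded and continuous. No smallness is
required of a solution.

\subsection{The branching particles}

Let $n_j:=\ell_{j,0}+\dots+\ell_{j,m}$ be the degree of the $j$-th monomial, and split
$\{1,\dots,n_j\}$ into consecutive blocks $A_{j,0},\dots,A_{j,m}$ of sizes
$\ell_{j,0},\dots,\ell_{j,m}$. Particles are labelled by finite words $k$ of positive
integers. They carry independent copies $\omega_k=(\tau_k,I_k,U_k,J_k)$ of
$(\tau,I,U,J)$, where $J$ is independent of $(\tau,I,U)$ and $\PP[J=j]=q_j$. The root
is the empty word $\emptyset$, and it carries $(\tau,I,U,J)$ itself.

Each particle is born with an index $\theta_k\in\Theta$, a remaining time $t_k$ and a
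position $x_k$. For the root these are $\theta$, $t$ and $x$.
\begin{itemize}
\item Particle $k$ has the displacement $Z_k$ and the weight $\Gamma_k$ given by
\eqref{eq:Z}, computed from $\theta_k$, $t_k$ and $\omega_k$.
\item If $\tau_k\ge t_k$, it \emph{survives}. Otherwise it \emph{dies}, and has the
children $ki$, $1\le i\le n_{J_k}$, with $t_{ki}:=t_k-\tau_k$ and $x_{ki}:=x_k-Z_k$.
\item If $i\in A_{J_k,0}$, we set $\theta_{ki}:=0$ and $\Wc_{ki}:=\Gamma_{ki}$. If
$i\in A_{J_k,h}$ with $h\ge1$, we set $\theta_{ki}:=1$ and
$\Wc_{ki}:=c_{J_k,h}(t_{ki},x_{ki})\cdot\Gamma_{ki}$. For the root,
$\Wc_\emptyset:=\Gamma_\emptyset$.
\end{itemize}
Let $\overline\Kc_t$ be the set of all particles born, and $\Kc_t$ the set of
survivors. When $\overline\Kc_t$ is finite, define
\begin{equation}\label{eq:xi}
 \xi^\theta(t,x):=
 \prod_{k\in\Kc_t}\frac{\Wc_k\big[f_{I_k}(x_k-Z_k)-\theta_kf_{I_k}(x_k)\big]}{\bar\rho(t_k)}
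 \prod_{k\in\overline\Kc_t\setminus\Kc_t}\frac{\Wc_k\,c_{J_k,0}(t_k-\tau_k,x_k-Z_k)}{\rho(\tau_k)},
\end{equation}
and set $\xi^\theta(t,x):=0$ otherwise. Then $\xi^0$ is the estimator of \cite{HLT},
see Section~\ref{sec:orig}, while $\xi^1$ is $\R^d$-valued. These fields are jointly
measurable. They are continuous in $x$, since the genealogy and the variables $Z_k$,
$\Gamma_k$ do not depend on $x$.

For random fields $\eta=(\eta^\theta)_{\theta\in\Theta}$ built from the variables
$(\omega_k)_k$, let $\eta_{(i)}$ be the same fields built from $(\omega_{ik})_k$. These
are independent copies of $\eta$, independent of $(\tau,I,U,J)$. The random monomial
\[
 \Mc[\eta]:=c_{J,0}\prod_{i\in A_{J,0}}\eta^0_{(i)}\ \prod_{h=1}^m\ \prod_{i\in A_{J,h}}c_{J,h}\cdot\eta^1_{(i)}
\]
is thus a real random field independent of $(\tau,I,U)$. Separating the factor of the
root in \eqref{eq:xi} gives
\begin{equation}\label{eq:rec}
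 \xi^\theta=\Rc^\theta[\Phi],\qquad\text{where}\quad\Phi:=\Mc[\xi].
\end{equation}
This also holds on an infinite tree: one of the finitely many subtrees of the root is
then infinite, and both sides vanish.

\subsection{The representation theorem}

Let $\bar c_j:=\sup|c_{j,0}|$, and let $R\in[0,\infty]$ be the radius of convergence of
\begin{equation}\label{eq:H}
 H_p(s):=\sum_{j\ge0}q_j\,\bar c_j^{\,p}\,s^{n_j}.
\end{equation}

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{ass:g} and \ref{ass:const} hold, and suppose that
\begin{equation}\label{eq:cond}
 \int_r^{s_*}\frac{ds}{H_p(s)}=\alpha T\qquad\text{for some finite }s_*\in(r,R].
\end{equation}
Then $\E\|\xi^\theta(t)\|^p\le s_*$ for all $\theta$ and $t$, and $u:=\E\xi^0$ is the
unique solution of \eqref{eq:nonlin} on $[0,T]$. If $m\ge1$, then $Du=\E\xi^1$.
\end{Theorem}

\begin{proof}
Define $w:[0,T]\to[r,s_*]$ by $\int_r^{w(t)}ds/H_p(s)=\alpha t$. This function is
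continuous and increasing, with $w<R$ and $w'=\alpha H_p(w)$ on $(0,T)$. Hence
$H_p(w)$ is finite and integrable on $(0,T)$, and
\begin{equation}\label{eq:w}
 w(t)=r+\alpha\int_0^tH_p(w(s))\,ds.
\end{equation}

\noindent{\bf 1.} We first bound the random source. Let $\xi_\nu$ equal $\xi$ if no
particle of generation $\nu$ dies, and zero otherwise, the root being of generation
$0$. As in \eqref{eq:rec},
\[
 \xi_\nu^\theta=\Rc^\theta[\Phi_\nu],\qquad\text{where}\quad
 \Phi_0:=0,\quad\Phi_{\nu+1}:=\Mc[\xi_\nu].
\]
Suppose that $\E\|\Phi_\nu(t)\|^p\le H_p(w(t))$ on $(0,T)$, as is the case for $\nu=0$.
Then $\E\|\xi_\nu^\theta(t)\|^p\le w(t)$ by \eqref{eq:key} and \eqref{eq:w}, and the
independence of the copies gives
\[
 \E\|\Phi_{\nu+1}(t)\|^p\le\sum_{j\ge0}q_j\,\bar c_j^{\,p}\,w(t)^{n_j}=H_p(w(t)).
\]
For each $t$ and each outcome, $\xi_\nu(t)=\xi(t)$ for all large $\nu$, and so
$\Phi_\nu(t)=\Phi(t)$ for all large $\nu$. By Fatou's lemma,
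$\E\|\Phi(t)\|^p\le H_p(w(t))$.

\smallskip\noindent{\bf 2.} Proposition~\ref{prop:lin} now applies to $\Phi$. In view
of \eqref{eq:rec} and \eqref{eq:w}, it shows that $\E\|\xi^\theta(t)\|^p\le w(t)$, that
$u=\E\xi^0$ solves \eqref{eq:lin} with the source $\E\Phi$, and that
$D^\theta u=\E\xi^\theta$. By the independence of the copies again,
$\E\Phi=\E\Mc[\xi]=\Fb[u]$. So $u$ solves \eqref{eq:nonlin}, and
$\|D^\theta u(t)\|^p\le w(t)$.

\smallskip\noindent{\bf 3.} It remains to prove uniqueness. If $v$ is another
solution, then \eqref{eq:duhamel} and \eqref{eq:holder} give
\[
 \|D^\theta u(t)-D^\theta v(t)\|^p\le\delta(t):=\alpha\int_0^t\big\|\Fb[u](s)-\Fb[v](s)\big\|^pds.
\]
Fix $T'<T$, and $\eps>0$ such that $\lambda:=w(T')^{1/p}+\eps<R^{1/p}$. By Jensen's
inequality $H_1(s)^p\le H_p(s^p)$, so $H_1$ converges on $[0,R^{1/p})$ and
$K:=H_1'(\lambda)$ is finite. On the interval $\{t\le T':\delta(t)\le\eps^p\}$, both
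$D^\theta u$ and $D^\theta v$ are bounded by $\lambda$. Changing one factor at a time
in each monomial, we find there
\[
 \big\|\Fb[u](t)-\Fb[v](t)\big\|\le\sum_{j\ge0}q_j\bar c_j\,n_j\lambda^{n_j-1}\delta(t)^{1/p}
 =K\delta(t)^{1/p}.
\]
By Gronwall's lemma, $\delta=0$ on this interval. As $\delta$ is continuous, the
interval is all of $[0,T']$. Hence $u=v$ on $[0,T)$, and at $T$ by continuity.
\end{proof}

\section{The original statements and an example}\label{sec:orig}

\subsection{Choice of the constants}

Assumption~\ref{ass:g} is contained in Assumptions 2.1 and 2.2 of \cite{HLT}, together
with Assumption 4.1 there when $m\ge1$. The measurability in $t$ is implicit in
\cite{HLT}. If these assumptions are only available on $[0,T)$, one applies
Theorem~\ref{thm:main} with every smaller horizon. Each of the three theorems of
\cite{HLT} assumes \eqref{eq:cond} for particular constants $r$ and $\alpha$. (An
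upper limit beyond $R$ can be replaced by $R$, since $1/H_p$ vanishes there.) So we
only have to check Assumption~\ref{ass:const}. Below, $\|\cdot\|_\infty$ is the
supremum in both time and space.

\begin{itemize}
\item Theorems 3.2 and 3.5 of \cite{HLT} concern $m=0$ and $n_j=j$, with $p=1$ in the
former, and
\[
 r=\max_n\|f_n\|^p\,\big\|\gamma_n^0\,\bar\rho^{(1-p)/p}\big\|_\infty^p,\qquad
 \alpha=\big\|\gamma_N^0\,\rho^{(1-p)/p}\big\|_\infty^p.
\]
Then \eqref{eq:r} and \eqref{eq:alpha} follow by bounding the integrands.

\item Theorem 4.4 of \cite{HLT} concerns general $m$, $p>1$, and bounded Lipschitz
$f_n$. With $G_n^\theta(t,dz)$ the sum of the total variation measures of the
components of $g_n^\theta(t)$, its constants are
\begin{align*}
 r&=\sup_{n,\theta,t}\ \bar\rho(t)^{1-p}\,\|D^\theta f_n\|^p
     \int|z|^{\theta p}\,|\gamma_n^\theta(t,z)|^{p-1}G_n^\theta(t,dz),\\
 \alpha&=\sup_{\theta,t}\ \rho(t)^{1-p}\int|\gamma_N^\theta(t,z)|^{p-1}G_N^\theta(t,dz),
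\end{align*}
where $\|Df_n\|$ is the Lipschitz constant. Then \eqref{eq:r} and \eqref{eq:alpha}
follow from $|\gamma_n^\theta|\mu_n^\theta\le G_n^\theta$ and
$\|f_n(\cdot-z)-f_n\|\le\|Df_n\|\,|z|$.
\end{itemize}
The three theorems are therefore special cases of Theorem~\ref{thm:main}, with the
same constants, once the following corrections are made.

\begin{Remark}[Three misprints]
(i) In \cite{HLT} a particle moves from $x$ to $x+Z$, whereas convolution requires
$x-Z$. For $\partial_tu=\partial_xu$, one has $Z=-t$ and $u(t,x)=f_1(x+t)$.

\noindent(ii) The direction $c_{j,h}$ in the weight of a particle must be taken from
the monomial drawn by its parent. In \cite{HLT} it is printed with the index $J_k$ of
the particle itself.

\noindent(iii) The series $H_p$ is printed as $\sum_j(q_j\bar c_j)^ps^j$. This agrees
with \eqref{eq:H} in the setting of Theorem 3.2 of \cite{HLT}. In general, the exponent
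must be the degree $n_j$, and the probability $q_j$ must not be raised to the power
$p$. The estimates in the proofs of \cite{HLT} lead to \eqref{eq:H}, and
Example~\ref{ex} shows that Theorems 3.5 and 4.4 there fail with the printed series.
\end{Remark}

\begin{Remark}[Measurable directions]
The continuity of $c_{j,h}$ for $h\ge1$ is not stated in \cite{HLT}, although the
linear theory there asks for a continuous source. If $m\ge1$ and these functions are
only Borel, Theorem~\ref{thm:main} remains true with $Du$ the distributional gradient,
and with sources no longer required to be continuous in $x$. Indeed, suprema over $x$
of Borel fields are universally measurable, which suffices for all our estimates, and
Step~3 of the proof can be run with essential suprema. The only other point to check is
the continuity of $u$ in Lemma~\ref{lem:duhamel}. Translating $g_N(s)$ by $y$ changes
it by at most $|y|\,|g_N^1|(s,\R^d)$ in total variation. So by \eqref{eq:holder},
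replacing $F(s)$ by its averages over balls of radius $\eps$ changes $u$ by at most
$\eps(\alpha\int_0^T\|F(s)\|^pds)^{1/p}$. These averages are continuous in $x$, and $u$
is thus a uniform limit of continuous functions.
\end{Remark}

\subsection{A quadratic heat equation}

\begin{Example}\label{ex}
Consider $\partial_tu=\partial_x^2u+u^2$ on $\R$, with $f_1=1$ and $p=4$. Let the
$j$-th monomial be $c_{j,0}u^j$, with $c_{2,0}=1/q_2$ and $c_{j,0}=0$ for $j\ne2$. The
printed series is then $s^2$, whatever the value of $q_2$. Let $\mu_1^\theta$ be the
heat kernel, so that $\gamma_1^0=1$ and $\int|\gamma^1_1|^4d\mu_1^1=3/(4t^2)$. Take
$\rho(t)=e^{-t}$ for Theorem 3.5 of \cite{HLT}, and $\rho(t)$ proportional to
$t^{-2/3}e^{-t}$ for Theorem 4.4. In both cases $r$ and $\alpha$ do not depend on
$(q_j)$ and stay bounded as $T\searrow0$. The printed condition, which reads
$r\alpha T<1$, thus holds for some $T>0$ independent of $q_2$.

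In both cases $\rho(s)^{-3}\ge s^2$. By \eqref{eq:rec}, the fourth moment
$M(t):=\E[\xi^0(t,x)^4]\in[0,\infty]$, which does not depend on $x$, satisfies
\[
 M(t)\ge1+q_2^{-3}\int_0^ts^2M(t-s)^2ds.
\]
Since $\int_0^ts^2(t-s)^nds\ge2t^{n+3}/(n+3)^3$, an induction gives
$M(t)\ge8^\nu\big(t^3/(864\,q_2^3)\big)^{2^\nu-1}$ for all $\nu\ge0$. Hence
$\xi^0(T,x)\notin\LL^4$ as soon as $q_2\le T/10$.
\end{Example}

\end{document}
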